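\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{Conservation laws and splitting of Hamiltonian perturbations\\ at all orders of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the conservation laws of an arbitrary $n$-component Hamiltonian perturbation whose characteristics are distinct, genuinely nonlinear and dispersive. One generic conservation law or symmetry implies integrability. If the number of conservation laws is finite, it equals $n+2\nu$ with $1\le\nu\le n$. Formally at a generic point, every such perturbation is obtained by couplings of $T\bar T$ type from a direct sum of scalar integrable equations and of systems that conserve only their Casimirs, momentum and energy.
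\end{abstract}

\section{Introduction}

Let $U\subset\C^n$ be a ball with coordinates $v=(v^1,\dots,v^n)$. Fix a constant non-degenerate symmetric matrix $(\eta^{\al\beta})$, and write $\langle\,,\rangle$ for the scalar product defined by its inverse. We study the system
\begin{equation}\label{pert}
\p_t v^\al=\eta^{\al\beta}\,\p_x\Bigl(\frac{\delta H}{\delta v^\beta(x)}\Bigr),\qquad H=\sum_{d\ge0}\e^d\int h_d\,dx .
\end{equation}
Here $h_d$ is a polynomial in $v_x,v_{xx},\dots$ with coefficients holomorphic on $U$, homogeneous of degree $d$ for $\deg\p_x^sv=s$. At $\e=0$ we get the system of hydrodynamic type
\begin{equation}\label{hydro}
v_t=A(v)\,v_x,\qquad A^\al_\gamma=\eta^{\al\beta}\p_\beta\p_\gamma h_0 .
\end{equation}
Suppose that the eigenvalues $\la_1,\dots,\la_n$ of $A$ are distinct. Let $e_1,\dots,e_n$ be orthonormal eigenvector fields, and let $g_{,i}$ denote the derivative of $g$ along $e_i$. The linearization of \eqref{pert} at a constant solution $v$ has solutions proportional to $e^{(kx+\om_it)/\e}$, where
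\[
\om_i(k;v)=\la_i(v)\,k+b_i(v)\,k^3+\cdots,\qquad i=1,\dots,n,
\]
are odd power series in $k$. They are called the \emph{dispersion relations}.

\medskip
\noindent{\bf Basic assumption:} on $U$ the $\la_i$ are pairwise distinct, $\la_{i,i}\ne0$, and $b_i\neq0$.
\medskip

We do not assume that \eqref{hydro} has Riemann invariants, or that $h_1=0$.

A \emph{conservation law} of \eqref{pert} is a functional $F=\sum\e^d\int f_d\,dx$, of the same form as $H$ and taken modulo constants, that Poisson commutes with $H$. We say that it \emph{extends} the conservation law $F_0=\int f_0\,dx$ of \eqref{hydro}. A \emph{symmetry} is a flow $v_s=\sum\e^dY_d$, with $\deg Y_d=d+1$, that commutes with \eqref{pert}. There are always $n+2$ \emph{classical} conservation laws: the Casimirs $\int v^\al dx$, the momentum $P=\frac12\int\langle v,v\rangle\,dx$, and $H$. The perturbation is \emph{integrable} if \eqref{hydro} has a complete set of Riemann invariants and all its conservation laws extend. By Tsarev's theory \cite{Ts}, these then depend on $n$ functions of one variable.

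Dubrovin \cite{Du06,Du08} and Liu and Zhang \cite{LZ} tested this notion of integrability order by order in $\e$. Yang \cite{Y} found the integrability conditions at the orders $\e$ and $\e^2$ for all $n$, and showed that the water wave equations keep only four conservation laws. The classification theory of integrable perturbations, see \cite{BR,HI} for its present state in the scalar case, assumes a whole hierarchy from the start. This leaves open which conservation laws can survive a general perturbation, and how many are needed to force integrability.

The second question is a form of Fokas' conjecture \cite{F} that one higher symmetry, or $n$ of them for a system, implies infinitely many. Sanders and Wang \cite{SW} proved it for scalar polynomial equations that are homogeneous of positive weight. For systems it fails in general \cite{BSW,KS}, and the positive results that we know rest on the classification of particular classes, see e.g.\ \cite{MNW}.

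We answer both questions under the basic assumption. If $F_0$ is a conservation law of \eqref{hydro}, the matrix $\eta^{\al\beta}\p_\beta\p_\gamma f_0$ commutes with $A$. Let $\mu_i$ be its eigenvalue on $e_i$, and put
\begin{equation}\label{ab}
\al_i:=\frac{\mu_{i,i}}{\la_{i,i}},\qquad \beta_i:=\mu_i-\al_i\la_i .
\end{equation}
As $v$ moves along $e_i$, the point $(\la_i,\mu_i)$ traces a plane curve, and $\mu=\al_i\la+\beta_i$ is its tangent line.

\begin{thm}\label{main}
There is a partition of $\{1,\dots,n\}$ into blocks, each called either \emph{rigid} or \emph{free}, such that every free block has one element and the following holds.

{\rm Part I}. A conservation law of \eqref{hydro}, defined on a ball in $U$, extends to a conservation law of \eqref{pert} iff for every rigid block $B$
\begin{equation}\label{block}
\al_i=\al_j,\qquad\beta_i=\beta_j,\qquad\al_{i,i}=0,\qquad\forall\,i,j\in B .
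\end{equation}
The extension is unique, any two extensions commute, and every symmetry is the Hamiltonian flow of one of them.

{\rm Part II}. Let $v_*$ lie outside a certain proper analytic subset of $U$. Let $\cC$ be the space of conservation laws whose coefficients are formal power series in $v-v_*$ and which have no linear term. Assign to $G\in\cC$ the dispersion relations $\Gamma_1,\dots,\Gamma_n$ of its flow at $v_*$. This is an isomorphism of $\cC$ onto the space of $n$-tuples of odd formal series such that, for every rigid block $B$ and some constants $\al_B,\beta_B$,
\begin{equation}\label{adm}
\Gamma_i(k)=\al_B\,\om_i(k;v_*)+\beta_B\,k,\qquad\forall\,i\in B .
\end{equation}
The conservation laws that are holomorphic near $v_*$ are dense in $\cC$.
\end{thm}

The points $v_*$ of Part II will be called \emph{generic}.

\begin{thm}\label{one}
{\rm Part I}. The perturbation \eqref{pert} is integrable iff it has one conservation law (equivalently, one symmetry) with $\al_{i,i}\not\equiv0$ for all $i$. For $n=1$, any non-classical conservation law has this property.

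{\rm Part II}. Near a generic point, the space of conservation laws is either infinite-dimensional or of dimension $n+2\nu$ with $1\le\nu\le n$. All these values occur. In particular, $3n+1$ independent conservation laws imply infinitely many, and $3n$ do not.
\end{thm}

The third theorem explains where the blocks come from. Two conserved densities $\rho,\rho'$, with $\rho_t=j_x$ and $\rho'_t=j'_x$, define a deformation
\[
\frac{dH}{ds}=\int(\rho\,j'-\rho'j)\,dx
\]
along which all conservation laws persist. This is the generalized $T\bar T$ deformation \cite{BBL,SZ}. We call it a \emph{coupling}; see Definition~\ref{coupling} for the precise meaning.

\begin{thm}\label{split}
Over formal power series at a generic point, canonical Miura-type transformations and two couplings bring $H$ to a direct sum
\[
\sum_B H_B[\,u_i:\ i\in B\,]
\]
over the blocks. If $B$ is free, then $H_B$ defines an integrable scalar equation. If $B$ is rigid, then $H_B$ has only its $|B|+2$ classical conservation laws.
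\end{thm}

Thus non-classical conservation laws have two sources only: a hidden decoupling of the system, and scalar integrable equations. As in \cite{Du06,LZ,Y}, all statements are about formal series in $\e$. We do not claim that the conservation laws of a PDE of finite order have finite order.

The proofs use two known ideas. Zakharov and Schulman \cite{ZS} observed that one additional integral forces interaction amplitudes to vanish on resonant manifolds. Sanders and Wang \cite{SW} used coprimality of symbols to construct local symmetries term by term. Neither applies to the terms inside a rigid block, where the symbols are proportional. We treat these by constructing an invariant reduction of \eqref{pert} for each block and solving a Goursat problem with data on these reductions. Results of a similar flavour are known for quantum field theories \cite{Pa} and spin chains \cite{Ho}.

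Section~\ref{prelim} reduces the problem to the study of a commuting pair in general position. Section~\ref{proofs} contains the proofs of the theorems. Examples are given in Section~\ref{examples}.

\section{Preliminaries}\label{prelim}

Since $\e$ only records the degree, we set $\e=1$. Denote by $X_G$ the Hamiltonian flow of $G$, regarded as a derivation, so that $\{F,G\}=X_G(F)$.

Let $D$ be the time derivative along \eqref{hydro}. Extend it to an auxiliary field $w$ by $Dw=\p_x(Aw)$. Write $v_x=\sum p^ie_i$ and $w=\sum q^ie_i$, and put $p^i_s=\p_x^sp^i$, $q^i_s=\p_x^sq^i$. The next lemma is a multi-component version of a triangularity argument of \cite{LZ}.

\begin{lem}\label{inverse}
Let $\gamma=\sum\gamma_ie_i$, where the $\gamma_i$ are polynomials in $p^j_s,q^j_s$ without constant term, with holomorphic or formal coefficients in $v$. Put $\cL\gamma=D\gamma-A\,\p_x\gamma$. Then the coefficients of $\gamma$ are recovered from those of $\cL\gamma$ by linear differential operators with coefficients holomorphic on $U$.
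\end{lem}

\begin{proof}
For any function $g(v)$,
\begin{equation}\label{Dg}
(D-\la_i\p_x)\,g=\sum_{l\ne i}(\la_l-\la_i)\,g_{,l}\,p^l .
\end{equation}
The equation for $w$ reads $\sum_j\bigl(Dq^j-\p_x(\la_jq^j)\bigr)e_j=-\sum_jq^j(D-\la_j\p_x)e_j$. Hence
\begin{equation}\label{Dq}
Dq^j_s=\la_j\,q^j_{s+1}+\la_{j,j}\sum_{r=0}^s\binom{s+1}{r+1}p^j_r\,q^j_{s-r}+\cdots .
\end{equation}
The dots stand for quadratic monomials with two different upper indices and for monomials with at least three factors. The same formula holds with $p$ in place of $q$.

Call a monomial \emph{$i$-pure} if all its upper indices equal $i$. Suppose that the terms of $\gamma$ with fewer than $N$ factors have been recovered. Up to known terms, the part of $(\cL\gamma)_i$ with $N$ factors is obtained from that of $\gamma_i$ by the derivation
\[
p^j_s\mapsto(\la_j-\la_i)\,p^j_{s+1},\qquad q^j_s\mapsto(\la_j-\la_i)\,q^j_{s+1}.
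\]
Encode the lower indices $s_1,\dots,s_N$ by the suitably symmetrized monomial $k_1^{s_1}\cdots k_N^{s_N}$. On terms with upper indices $j_1,\dots,j_N$ the derivation is then multiplication by $\sum_a(\la_{j_a}-\la_i)k_a$. On the terms that are not $i$-pure it is therefore injective at each point of the ball $U$, and has a holomorphic left inverse. This recovers these terms.

Next take the $i$-pure part of $(\cL\gamma)_i$ with $N+1$ factors. By \eqref{Dg} and \eqref{Dq}, up to known terms it is $\la_{i,i}\,\delta$ applied to the $i$-pure part of $\gamma_i$ with $N$ factors. Here $\delta$ is the derivation with constant coefficients given by the sum in \eqref{Dq}. We have $\delta=p^i_0E+\delta'$, where $E$ multiplies each non-constant monomial by a positive integer and $\delta'$ does not change the power of $p_0^i$. Looking at the highest power of $p^i_0$, we see that $\delta$ is injective. This completes the induction.
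\end{proof}

\begin{prp}\label{basic}
The following holds both on balls in $U$ and over formal series at points of $U$.

{\rm(i)} A conservation law $F$ is determined by $F_0$, and any two conservation laws commute.

{\rm(ii)} Every symmetry is the Hamiltonian flow of a conservation law.

{\rm(iii)} The densities $f_0$ that extend form the common kernel of a family of linear differential operators with coefficients holomorphic on $U$.
\end{prp}

\begin{proof}
Let $\xi=\eta\,\delta H/\delta v$, and let $\xi'$ be its linearization, which is self-adjoint for $\langle\,,\rangle$. The flow $v_s=\p_x\gamma$ commutes with \eqref{pert} iff
\begin{equation}\label{cosym}
X_H(\gamma)=\xi'\,\p_x\gamma .
\end{equation}
For $\gamma=\eta\,\delta F/\delta v$ this is equivalent to $\{F,H\}=0$. If $\gamma^{[d]}$ is the component of degree $d$, then \eqref{cosym} expresses $\cL\gamma^{[d]}$ linearly through the components of lower degree. By Lemma~\ref{inverse}, $\gamma^{[0]}$ determines $\gamma$. The bracket of two conservation laws is a conservation law with no term of degree zero. This proves (i).

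If $Y$ is a symmetry, then $\int Y^\al dx$ is a conservation law with no term of degree zero. So it vanishes, and $Y=\p_x\gamma$ with $\gamma$ solving \eqref{cosym}. Equation \eqref{cosym} is adjoint to the linearization of \eqref{pert}, so it says that the variational $1$-form $\gamma$ is invariant. Its differential $\gamma'-\gamma'^*$ is then invariant too. In other words, $(\gamma'-\gamma'^*)w$ solves \eqref{cosym} if we put $X_H(w)=\p_x\xi'w$. Its lowest component is annihilated by $\cL$ and so vanishes by Lemma~\ref{inverse}. Thus $\gamma'=\gamma'^*$, and $\gamma$ is a variational derivative. This proves (ii).

For (iii), let $\gamma^{[0]}$ be the gradient of $f_0$, and define the $\gamma^{[d]}$ recursively by the operators of Lemma~\ref{inverse}. The coefficients of \eqref{cosym} become linear differential equations for $f_0$. By the previous paragraph they hold iff $f_0$ extends.
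\end{proof}

\begin{lem}\label{lines}
Let $F_0$ be a conservation law of \eqref{hydro} on a ball, and let $i,j,l$ be distinct.

{\rm(a)} If $\langle[e_i,e_j],e_l\rangle\not\equiv0$, then the points $(\la_i,\mu_i)$, $(\la_j,\mu_j)$, $(\la_l,\mu_l)$ are identically collinear.

{\rm(b)} If these points are identically collinear, then $(\al_i,\beta_i)=(\al_j,\beta_j)=(\al_l,\beta_l)$.

{\rm(c)} If $\mu_j\equiv\al_i\la_j+\beta_i$, then $(\al_i,\beta_i)=(\al_j,\beta_j)$ and $\al_{i,i}=0$.
\end{lem}

\begin{proof}
For arbitrary indices put $c_{ijl}=\langle e_{j,i},e_l\rangle$. Then
\[
f_0'''(e_i,e_j,e_l)=\mu_{j,i}\,\delta_{jl}+(\mu_j-\mu_l)\,c_{ijl}.
\]
The left side is symmetric. For distinct indices this gives
\begin{equation}\label{codazzi}
\mu_{j,i}=(\mu_j-\mu_i)\,c_{jji},\qquad(\mu_j-\mu_l)\,c_{ijl}=(\mu_i-\mu_l)\,c_{jil}.
\end{equation}
The same equations hold for $\la$. Since $\langle[e_i,e_j],e_l\rangle=c_{ijl}-c_{jil}$, the second one gives (a).

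Let $\mu=\al\la+\beta$ be the chord through the $i$-th and $j$-th points. By \eqref{codazzi}, $\mu_{j,i}=\al\la_{j,i}$. Differentiating the two incidence relations along $e_i$, we get
\begin{equation}\label{chord}
\al_{,i}\la_j+\beta_{,i}=0,\qquad(\la_i-\la_j)\,\al_{,i}=(\al_i-\al)\,\la_{i,i}.
\end{equation}
If the $l$-th point is on the chord, then also $\al_{,i}\la_l+\beta_{,i}=0$. So $\al_{,i}=0$, and the $i$-th tangent line is the chord. By symmetry we get (b).

In case (c) we have $\al_i=\al$, so $\al_{,i}=\beta_{,i}=0$ by \eqref{chord}. It remains to show that $\al_j=\al$. By (a) and (b) we may assume that $[e_i,e_j]$ is a combination of $e_i$ and $e_j$. Then applying $e_i$ to the identity $\al_{,j}\la_i+\beta_{,j}=0$ gives $\al_{,j}\la_{i,i}=0$. Now \eqref{chord}, with $i$ and $j$ exchanged, gives $\al_j=\al$.
\end{proof}

We can now define the blocks. Consider the ring of linear differential operators with coefficients meromorphic on $U$. Let $\cI$ be the left ideal generated by the operators of Proposition~\ref{basic}(iii). It has a finite monic Gr\"obner basis for a ranking of derivatives that refines their order. Let $\Sigma\subset U$ be a proper analytic subset containing the poles of this basis and of its expression through the generators. Outside $\Sigma$, the holomorphic or formal solutions of the basis are exactly the densities that extend.

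We use Riquier's existence theorem \cite{Ri} in the following form. At a point outside $\Sigma$, the derivatives that are irreducible modulo the basis may be given arbitrary values. These values determine a unique formal solution, which converges if only finitely many of them are non-zero. There are three consequences.
\begin{itemize}
\item Holomorphic solutions are dense among formal ones.
\item An operator belongs to $\cI$ iff it annihilates all germs of solutions at one point outside $\Sigma$.
\item An operator not in $\cI$, evaluated at a point, is a non-zero functional on germs of solutions, for all points outside a proper analytic subset.
\end{itemize}
The last two follow by reducing the operator modulo the basis.

Note that $\mu_i,\al_i,\beta_i$ are linear differential operators applied to $f_0$.

\begin{dfn}
Two indices $i,j$ lie in the same \emph{block} if $\al_i-\al_j$ and $\beta_i-\beta_j$ belong to $\cI$. A block is \emph{rigid} if $\al_{i,i}\in\cI$ for all its elements $i$. Otherwise it is \emph{free}.
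\end{dfn}

By Lemma~\ref{lines}(c), a free block has one element. By definition, conditions \eqref{block} are necessary for extension, also for formal densities. By Lemma~\ref{lines} and the remarks above, we may enlarge $\Sigma$ so that near each $v_*\notin\Sigma$ there is a conservation law $F$ with the following properties at $v_*$:
\begin{itemize}
\item[(G1)] $\mu_j\ne\al_i\la_j+\beta_i$ if $i$ and $j$ lie in different blocks;
\item[(G2)] three of the points $(\la_i,\mu_i)$ are collinear only if their indices lie in one block;
\item[(G3)] $\al_{i,i}\ne0$ if $\{i\}$ is free.
\end{itemize}
Indeed, these conditions exclude finitely many hyperplanes in the space of germs. The generic points are the points outside this $\Sigma$.

\section{Proofs of Theorems \ref{main}, \ref{one} and \ref{split}}\label{proofs}

Fix a generic point $v_*$ and a conservation law $F$ satisfying (G1)--(G3). Move $v_*$ to the origin and pass to formal series. Subtracting Casimirs, we may assume that $H$, $F$ and $P$ have no linear terms.

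\paragraph{Symbols.}
In the basis $e_i(v_*)$ we have $\eta=1$. The quadratic part of $H$ is given by a matrix series $\mathsf H(\p_x)$ with $\mathsf H(k)^T=\mathsf H(-k)$. Its eigenvalues are simple, hence even in $k$. Its eigenvectors $t_i(k)$ can be normalized by $t_i(0)=e_i$ and $t_i(-k)^Tt_j(k)=\delta_{ij}$. The substitution $v=\sum t_i(\p_x)u_i$ is canonical, and it turns the linear part of \eqref{pert} into $\p_tu_i=\om_i(\p_x)u_i$.

Write a functional as $G=\sum_mG^{(m)}$, where $G^{(m)}$ has \emph{length} $m$:
\[
G^{(m)}=\frac1{m!}\sum_{i_1,\dots,i_m}\int G_{i_1\dots i_m}(k_1,\dots,k_m)\,u_{i_1}\cdots u_{i_m}\,dx .
\]
Here $k_a$ acts as $\p_x$ on the $a$-th factor. The \emph{symbols} $G_{i_1\dots i_m}$ are symmetric under simultaneous permutations of indices and variables. They lie in the unique factorization domain $\C[[k_1,\dots,k_m]]/(\sum k_a)$. We call $(i_1,\dots,i_m)$, taken up to order, the \emph{type}. The symbol of a bracket is
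\begin{equation}\label{bracket}
\{G,H\}_{i_1\dots i_m}=\sum_{L\sqcup R=\{1,\dots,m\}}\ \sum_{l=1}^n k_R\,G_{L,l}\,H_{R,l}.
\end{equation}
Here $L,R$ are non-empty and $k_R=\sum_{a\in R}k_a$. The symbol $G_{L,l}$ has the arguments $(i_a,k_a)$, $a\in L$, and $(l,-k_L)$.

For a tuple $\Gamma$ of odd series put $[\Gamma]=\sum_a\Gamma_{i_a}(k_a)$. The linear flow $\p_su_i=\Gamma_i(\p_x)u_i$ multiplies symbols by $[\Gamma]$. By the basic assumption, $[\om]\ne0$ on the types $(i,j)$ with $i\neq j$ and on all types of length at least three. Hence any $G\in\cC$ has a diagonal quadratic part, given by its dispersion relations $\Gamma$, and it is determined by $\Gamma$. It depends continuously on $\Gamma$, since each $G^{(m)}$ is obtained from the previous ones by \eqref{bracket} and division by $[\om]$. In length three,
\begin{equation}\label{cubic}
[\om]\,G^{(3)}=[\Gamma]\,H^{(3)} .
\end{equation}
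Let $\Omega_i$ be the dispersion relations of $F$. The constant terms of $H_{iii}$ and $F_{iii}$ are $\la_{i,i}$ and $\mu_{i,i}$. So \eqref{cubic} gives
\begin{equation}\label{Omega}
\Omega_i=\mu_i\,k+\al_ib_i\,k^3+\cdots .
\end{equation}

A type is \emph{mixed} if its indices do not all lie in one block. It is \emph{regular} if $[\om]$ and $[\Omega]$ are coprime.

\begin{lem}\label{mixed}
A mixed type of length at least three is regular unless it is $(i,i,j)$ or $(i,i,j,j)$. On these two types $[\om]$ equals $k_1+k_2$ times a unit.
\end{lem}

\begin{proof}
On a mixed type $[\om]$ has a non-zero linear part, so it is prime. If the type contains three different indices, the linear parts of $[\om]$ and $[\Omega]$ are independent by (G2).

Suppose that only $i$ and $j$ occur, at the sets of positions $I$ and $J$, and that $|I|\ge3$. Let $\al$ be the slope of the chord through $(\la_i,\mu_i)$ and $(\la_j,\mu_j)$. By \eqref{Omega},
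\[
[\Omega]-\al[\om]=(\al_i-\al)\,b_i\sum_{a\in I}k_a^3+(\al_j-\al)\,b_j\sum_{a\in J}k_a^3+\cdots .
\]
By (G1), $\al_i\ne\al$. So this cubic form does not vanish on $k_I=k_J=0$, which is the zero set of the linear part of $[\om]$. Thus $[\om]$ does not divide $[\Omega]$.

On the two remaining types, $[\om]$ vanishes for $k_1+k_2=0$ because the $\om_i$ are odd.
\end{proof}

\paragraph{The reductions.}
Write $u_B=(u_i)_{i\in B}$.

\begin{lem}\label{reduction}
For each block $B$ there is a unique graph
\[
N_B:\qquad u_j=\Phi_j[u_B],\quad j\notin B,
\]
invariant under $X_H$ and $X_F$, where the $\Phi_j$ are formal series in $u_B$ and its $x$-derivatives with terms of length at least two.
\end{lem}

\begin{proof}
Suppose that $X_H(u_j-\Phi_j)$ and $X_F(u_j-\Phi_j)$ vanish on the graph in all lengths below $m$, for all $j\notin B$. Let $E_H$ and $E_F$ be their parts of length $m$. We regard them as symbols of types $(i_1,\dots,i_m,j)$ with $i_a\in B$. The equation $[X_H,X_F](u_j-\Phi_j)=0$ gives
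\begin{equation}\label{koszul}
[\Omega]\,E_H=[\om]\,E_F .
\end{equation}
On regular types it follows that $[\om]$ divides $E_H$. By Lemma~\ref{mixed} the only other type is $(i,i,j)$. There $E_H$ is a quadratic term of \eqref{pert}, hence a total derivative, hence divisible by $k_1+k_2$. So in all cases $E_H=[\om]C$, and then $E_F=[\Omega]C$ by \eqref{koszul}. Adding $C$ to $\Phi_j$ removes both errors, and no other correction does.
\end{proof}

The terms of $\Phi_j$ without derivatives define a formal submanifold $N_B^0$ through $v_*$. It is invariant under \eqref{hydro}, so its tangent spaces are preserved by $A$. They are therefore spanned by the $e_i$ with $i\in B$.

Let $\cC_B$ be the space of functionals of $u_B$, without linear term, that are conserved by the restrictions of both $X_H$ and $X_F$ to $N_B$. By Proposition~\ref{basic}(i), restriction maps $\cC$ to $\cC_B$.

\begin{lem}\label{weight}
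Let $B=\{i\}$, and give $u_i$ weight $2$ and $\p_x$ weight $1$. For each non-zero $G\in\cC_B$ there is $\ell\ge0$ such that $G$ starts in weight $2\ell+4$, its density $g_0(u_i)$ has order exactly $\ell+2$, and the series $\Gamma_i(k)=k\,G_{ii}(k,-k)$ has order exactly $2\ell+1$.
\end{lem}

\begin{proof}
On $N_B$, equation \eqref{pert} reads $u_t=\la_iu_x+\la_{i,i}uu_x+b_iu_{xxx}+\cdots$, where $u=u_i$ and the dots have weight at least six. So the part of $G$ of lowest weight is a homogeneous conservation law of the KdV equation. Its quadratic part is non-zero, because $\sum k_a^3\ne0$ in lengths at least three. Its part without derivatives is non-zero by Proposition~\ref{basic}(i). These two parts have the same weight, so they are multiples of $\int(\p_x^\ell u)^2dx$ and $\int u^{\ell+2}dx$.
\end{proof}

\begin{lem}\label{pure}
If $\{i\}$ is free, the type $(i,\dots,i)$ is regular in every length $m\ge5$.
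\end{lem}

\begin{proof}
Let $G=F-\al_i(v_*)H-\beta_i(v_*)P$. Along the curve $N^0_{\{i\}}$, the derivative of the gradient of $g_0$ is $\phi\,e_i$, where $\phi=\mu_i-\al_i(v_*)\la_i-\beta_i(v_*)$. We have $\phi(v_*)=0$ and $\phi_{,i}=(\al_i-\al_i(v_*))\la_{i,i}$. By (G3), $\phi$ has order exactly two on the curve, so $g_0$ has order exactly four. Lemma~\ref{weight} gives
\[
\Omega_i-\al_i\om_i-\beta_ik=c\,k^5+\cdots,\qquad c\ne0 .
\]
It remains to check that the initial forms $\sum k_a^3$ and $\sum k_a^5$ are coprime modulo $\sum k_a$. By Newton's identities, these three power sums generate the same ideal as the elementary symmetric polynomials of degrees $1$, $3$, $5$. For $m\ge5$ the zero set of this ideal has codimension three.
\end{proof}

On the types $(i,i,i)$ and $(i,i,i,i)$, the series $[\om]$ is a unit times
\begin{equation}\label{low}
k_1k_2k_3\qquad\text{and}\qquad(k_1+k_2)(k_1+k_3)(k_1+k_4),
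\end{equation}
respectively. Indeed, it is divisible by these forms because $\om_i$ is odd, and it has order three.

\begin{lem}\label{quartic}
Let $G$ have a diagonal quadratic part, and suppose that $\{G,H\}^{(3)}=0$. Then $\{G,H\}_{iijj}$ vanishes for $k_1+k_2=0$. The case $i=j$ is included.
\end{lem}

\begin{proof}
We have $\{G,H\}^{(4)}=[\om]G^{(4)}-[\Gamma]H^{(4)}+\{G^{(3)},H^{(3)}\}$. On the plane $k_1+k_2=k_3+k_4=0$ both $[\om]$ and $[\Gamma]$ vanish. By \eqref{bracket}, the last term is the sum of
\[
k_R\,\bigl(G_{L,l}H_{R,l}-H_{L,l}G_{R,l}\bigr)
\]
over $l$ and over the three splittings into pairs $L,R$. For $L=\{1,2\}$ we have $k_R=0$. For the other two splittings, the arguments of $(R,l)$ on the plane are those of $(L,l)$ with the opposite signs of the $k$'s. Hence $[\om]_{R,l}=-[\om]_{L,l}\ne0$ and $[\Gamma]_{R,l}=-[\Gamma]_{L,l}$. The expression in parentheses now vanishes by \eqref{cubic}.
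\end{proof}

The next proposition solves the Goursat problem mentioned in the introduction.

\begin{prp}\label{goursat}
For each block $B$ prescribe either {\rm(1)} an element $G_B\in\cC_B$, or, if $B=\{i\}$ is free, {\rm(2)} an odd series $\Gamma_i$. Then there is $G\in\cC$ that restricts to $G_B$ on $N_B$ in case {\rm(1)} and has the dispersion relation $\Gamma_i$ in case {\rm(2)}.
\end{prp}

\begin{proof}
The data determine a diagonal $G^{(2)}$. Let $m\ge3$. Suppose that $G$ has been constructed in lengths below $m$, so that $\{G,H\}$, $\{G,F\}$ and all $G|_{N_B}-G_B$ vanish in those lengths.

For each block in case (1), choose the terms of $G^{(m)}$ with all indices in $B$ so that $G|_{N_B}=G_B$ in length $m$. No other term of $G^{(m)}$ affects this condition. Let $E_H$ and $E_F$ be the parts of length $m$ of $\{G,H\}$ and $\{G,F\}$. Since $N_B$ is invariant and $G_B$ is conserved, $E_H$ and $E_F$ vanish on the types contained in such a block.

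The Jacobi identity and $\{H,F\}=0$ give \eqref{koszul}. We claim that $[\om]$ divides $E_H$ on all remaining types. On regular types this follows from \eqref{koszul}. By Lemmas~\ref{mixed} and~\ref{pure}, the others are $(i,i,j)$ and $(i,i,j,j)$, possibly with $i=j$. By Lemma~\ref{mixed}, \eqref{low} and symmetry, it suffices to show that $E_H$ vanishes for $k_1+k_2=0$. In length three this holds because $E_H=-[\Gamma]H^{(3)}$. In length four it is Lemma~\ref{quartic}.

Put $G^{(m)}=-E_H/[\om]$ on the remaining types. This removes $E_H$, and by \eqref{koszul} it also removes $E_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g_0$ be a formal conserved density of \eqref{hydro} at $v_*$, without constant and linear terms, that satisfies \eqref{block}. For each block we find $G_B\in\cC_B$ whose part without derivatives is $g_0|_{N_B^0}$.

Let $B$ be rigid. Denote by $\al_B,\beta_B$ the common values of the functions \eqref{ab} for $g_0$ and $i\in B$. We have $\al_{i,i}=0$ and $\beta_{i,i}=-\la_i\al_{i,i}=0$, so $\al_B$ and $\beta_B$ are constant on $N_B^0$. With these constant values, the Hessian of $g_0-\al_Bh_0-\frac12\beta_B\langle v,v\rangle$ annihilates the tangent spaces of $N^0_B$. Hence this function vanishes on $N_B^0$, and we take $G_B=(\al_BH+\beta_BP)|_{N_B}$.

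Let $B=\{i\}$ be free. Apply Proposition~\ref{goursat} with $\Gamma_i=k^{2\ell+1}$ and restrict to $N_B$. By Lemma~\ref{weight}, we obtain for each $\ell\ge0$ an element of $\cC_B$ that starts in weight $2\ell+4$ and whose part without derivatives has order exactly $\ell+2$. An infinite linear combination of these elements gives $G_B$.

Proposition~\ref{goursat} now gives $G\in\cC$ with the restrictions $G_B$. Its density at $\e=0$ differs from $g_0$ by a conserved density of \eqref{hydro} that vanishes on all $N_B^0$. The lowest homogeneous part of this difference has a diagonal Hessian, so it has the form $\sum c_iu_i^m$. Vanishing on the $N_B^0$ forces all $c_i=0$. Hence $G$ extends $g_0$.

This proves Part I for formal densities at generic points. A holomorphic density on a ball that satisfies \eqref{block} therefore solves the equations of Proposition~\ref{basic}(iii) formally at a generic point. So it solves them on the whole ball, and it extends. The remaining claims of Part I are Proposition~\ref{basic}(i),(ii).

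We already know that $G\mapsto\Gamma$ is injective on $\cC$. Every $G\in\cC$ satisfies \eqref{block}, so by uniqueness it is given by the construction above, and \eqref{adm} holds. Conversely, Proposition~\ref{goursat} realizes every tuple satisfying \eqref{adm}. Density of the holomorphic conservation laws was shown in Section~\ref{prelim}. This proves Part II.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
If some conservation law has $\al_{i,i}\not\equiv0$ for all $i$, then all blocks are free. By Theorem~\ref{main}, all conservation laws of \eqref{hydro} extend. By (G2) and Lemma~\ref{lines}(a), $\langle[e_i,e_j],e_l\rangle=0$ for distinct indices. So each distribution $e_l^\perp$ is integrable, and Riemann invariants exist.

Conversely, if Riemann invariants exist, each $\mu_i$ can be prescribed arbitrarily on the $i$-th coordinate line through a point \cite{Ts}. This gives a density with all $\al_{i,i}\not\equiv0$. For $n=1$, the identity $\al_{1,1}\equiv0$ means that $f_0'''/h_0'''$ is constant, that is, $F$ is classical.

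By Part II of Theorem~\ref{main}, the dimension is infinite if there is a free block. Otherwise it is $n+2\nu$, where $\nu$ is the number of blocks. All values occur by Proposition~\ref{all} below.
\end{proof}

\paragraph{Couplings.}
Allow the symbols of length $m$ to have poles along the hyperplanes $k_I=0$, where $\emptyset\ne I\subsetneq\{1,\dots,m\}$. Formula \eqref{bracket} still makes sense. It still satisfies the Jacobi identity, which is a cancellation of terms that does not use regularity of the symbols. We call a functional \emph{local} if its symbols have no poles.

For two densities $\rho,\rho'$, the expression $\int\rho\,\p_x^{-1}\rho'\,dx$ belongs to this larger Lie algebra. If $G$ is local and $X_G\rho=\p_xj$, $X_G\rho'=\p_xj'$, then
\begin{equation}\label{TT}
\Bigl\{\int\rho\,\p_x^{-1}\rho'\,dx\,,\,G\Bigr\}=\int(\rho j'-\rho'j)\,dx
\end{equation}
is local. Fix a linear choice of densities for local functionals that preserves types and degrees.

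\begin{dfn}\label{coupling}
Let $(Q_a,Q'_a)$ be pairs of conservation laws of $H$, where $Q_a$ has no linear term. If there are infinitely many pairs, we require $Q'_a\to0$ in the formal topology. The associated \emph{coupling} is the automorphism $\Psi_1$ defined by
\[
\Psi_0={\rm id},\qquad\frac{d}{ds}\Psi_s(G)=\{K_s,\Psi_s(G)\},\qquad K_s=\sum_a\int\rho_{a,s}\,\p_x^{-1}\rho'_{a,s}\,dx,
\]
where $\rho_{a,s}$ and $\rho'_{a,s}$ are the densities of $\Psi_s(Q_a)$ and $\Psi_s(Q_a')$.
\end{dfn}

\begin{lem}\label{local}
The coupling is well defined. It preserves quadratic parts, and it maps the conservation laws of $H$ onto those of the local functional $\Psi_1(H)$.
\end{lem}

\begin{proof}
Suppose that the images of all conservation laws are defined, local and commuting in lengths below $m$. Then $K_s$, which starts in length at least three, is defined in lengths up to $m$. It generates an automorphism modulo lengths above $m$, so the images are defined and commute in length $m$. The part of length $m$ of $\{K_s,\Psi_s(G)\}$ involves only shorter terms of $\Psi_s(G)$ and of the densities. So it is local by \eqref{TT}. This completes the induction.

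Any conservation law of $\Psi_1(H)$ commutes with the $\Psi_1(Q_a)$ and $\Psi_1(Q'_a)$, since the brackets are conservation laws without linear and quadratic terms. The same induction, run backwards in $s$, shows that its preimage is local.
\end{proof}

Local canonical transformations $\exp\{K,\cdot\}$, with $K$ of length at least three, have the same properties. After transformations of either kind we keep the names $H,F,\cC$. The description \eqref{adm} of $\cC$ remains valid. So do Lemma~\ref{reduction} and Proposition~\ref{goursat}, since the regular types are unchanged. In particular:
\begin{equation}\label{star}
\text{if $B$ is rigid, the quadratic part of every element of $\cC_B$ has the form \eqref{adm}.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{split}]
Let $P_B\in\cC$ have the dispersion relations $k$ for $i\in B$ and $0$ for $i\notin B$. Then
\begin{equation}\label{PB}
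X_{P_B}u=u_x\qquad\text{on }N_B .
\end{equation}
Indeed, the difference solves the linearization of \eqref{pert} along $N_B$ and has no linear term. Its shortest term is annihilated by $[\om]$, so it is zero.

Suppose that $H$ has no mixed terms in lengths below $m$. Then the same is true for all $G\in\cC$, and $[\om]G^{(m)}=[\Gamma]H^{(m)}$ on mixed types. The mixed terms of length $m$ are removed by any transformation whose generator starts with $K^{(m)}$, where $K^{(m)}=-H^{(m)}/[\om]$ on mixed types and $K^{(m)}=0$ on the others. Taking $G=F$, we see that $K^{(m)}$ has no poles on regular types. On the types $(i,i,j)$ and $(i,i,j,j)$ with $i\in B$, $j\notin B$, taking $G=P_B$ gives
\begin{equation}\label{pole}
K^{(m)}=-\frac{P_B^{(m)}}{k_1+k_2}.
\end{equation}
We must match these poles by couplings.

\emph{Length three.} The residue of \eqref{pole} is, up to sign, $S_{ij}(k)=(P_B)_{iij}(k,-k,0)$. The operator $\p_j=\p/\p u_j$ is a derivation of the bracket, so $\{\p_jP_B,H\}=X_{P_B}(\p_jH)$. By \eqref{PB} the right side vanishes on $N_B$. The same holds with $F$ in place of $H$. Thus $\p_jP_B|_{N_B}\in\cC_B$ for $j\notin B$, and its quadratic part has the symbols $S_{ij}$, $i\in B$.

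By \eqref{star}, there is $Q_j\in\cC$ whose quadratic symbols are $S_{ij}$ for $i$ outside the block of $j$, and zero for $i$ inside it. The generator of the coupling with the pairs $(Q_j,\int u_j\,dx)$ agrees in length three with $K^{(3)}$, up to local mixed terms. This coupling, followed by a local transformation, removes all mixed cubic terms.

\emph{Length four.} Now the residue is, up to sign,
\[
S_{ij}(k,k')=(P_B)_{iijj}(k,-k,k',-k').
\]
By \eqref{pole}, $S_{ji}(k',k)=-S_{ij}(k,k')$. We claim that for rigid $B$ and $j\notin B$, each coefficient in $k'$ of $(k\,S_{ij})_{i\in B}$ has the form \eqref{adm}.

Call a type \emph{bad} if it has exactly one index outside $B$, or exactly two and these are different. Functionals without bad terms form a Lie subalgebra. There are no bad terms in $H$ of length at most three, and all longer bad types are regular. Dividing by $[\om]$ as above, we remove all bad terms of $H$ by local transformations, one length at a time. Then no element of $\cC$ has bad terms, because its shortest bad term would be annihilated by $[\om]$. These transformations do not change $S_{ij}$, and we use them only to prove the claim.

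Now $N_B$ is the coordinate subspace. Along it, the parts of the flows of $P-P_B$ and $H$ that are linear in $u_j$ are scalar operators $L_j$ and $M_j$, with coefficients depending on $u_B$. Since there are no mixed cubic terms, $L_j=\p_x\circ(1+W_j)$, where $W_j$ starts in length two. By \eqref{PB}, the flow of $P-P_B$ is stationary on $N_B$. So commutativity of the two flows gives the Lax equation
\[
X_H(L_j)=[M_j,L_j],
\]
and likewise for $F$.

Consider series $\sum_{r\in\mathbb Z}a_r\p_x^r$ in which $\deg a_r+r$ is bounded below. They form an algebra in which $L_j$ is invertible. Adler's trace ${\rm Tr}\sum a_r\p_x^r=\int a_{-1}\,dx$ vanishes on commutators \cite{Ad}. Hence, modulo constants, ${\rm Tr}\,L_j^{-r}\in\cC_B$ for all $r\ge1$. The quadratic part of this functional is that of $-r\,{\rm Tr}\,(W_j\p_x^{-r})$. Its symbols are $r$ times the coefficients of $(k')^{r-1}$ in $S_{ij}$, $i\in B$. The claim now follows from \eqref{star}.

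By skew-symmetry the claim also holds in the second variable. So, for each pair of blocks $B\ne B'$, the array $(S_{ij})_{i\in B,\,j\in B'}$ is a sum of products of quadratic symbols of elements $Q_a,Q'_a\in\cC$, these symbols being supported on $B$ and $B'$ respectively. If $B'$ is rigid the sum is finite. If $B'$ is free we expand in powers of $k'$, and then $Q'_a\to0$. One coupling, followed by a local transformation, therefore removes all mixed quartic terms.

\emph{Greater lengths.} All mixed types of length at least five are regular, so local transformations remove the remaining mixed terms. We obtain $H=\sum_BH_B[u_B]$. The quadratic terms and the unmixed cubic terms have not changed.

The conservation laws of $H_B$ are the conservation laws of $H$ that depend only on $u_B$. If $B$ is rigid, they are classical by \eqref{adm}. If $B$ is free, they realize every dispersion relation, hence every density by Lemma~\ref{weight}. The theorem is proved.
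\end{proof}

\section{Examples}\label{examples}

The blocks depend on all orders in $\e$, but often they can be found from the second order.

\begin{prp}\label{test}
Suppose that \eqref{hydro} has Riemann invariants $R_1,\dots,R_n$, and write $\p_i=\p/\p R_i$. If $i$ and $j$ lie in different blocks, then
\begin{equation}\label{second}
\p_j\log\frac{b_i}{\p_i\la_i}=\frac{2\,\p_j\la_i}{\la_i-\la_j}.
\end{equation}
So, if the pairs violating \eqref{second} form a connected graph on $\{1,\dots,n\}$, all conservation laws of \eqref{pert} are classical.
\end{prp}

\begin{proof}
First order perturbation of eigenvalues shows that $k\,H_{iij}(k,-k,0)$ is the derivative of $\om_i(k;v)$ along $e_j$, and likewise for $F$. Divide \eqref{cubic} for $F$ by $k_3$ and put $k_3=0$. This gives
\[
(\p_k\om_i-\la_j)\,\p_j\Omega_i=(\p_k\Omega_i-\mu_j)\,\p_j\om_i .
\]
Let $\al$ be the slope of the chord, as in \eqref{chord}, so that $\p_j\mu_i=\al\,\p_j\la_i$. Put $a_{ij}=\p_j\la_i/(\la_i-\la_j)$. By \eqref{Omega}, the coefficient of $k^3$ gives
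\[
\p_j\al_i=(\al_i-\al)\,(3a_{ij}-\p_j\log b_i).
\]
On the other hand, $\p_j(\al_i\p_i\la_i)=\p_i\p_j\mu_i=\p_i(\al\,\p_j\la_i)$. Together with \eqref{chord} this gives
\[
\p_j\al_i=(\al_i-\al)\,(a_{ij}-\p_j\log\p_i\la_i).
\]
Since $\al_i\ne\al$ by (G1), equation \eqref{second} follows.
\end{proof}

For $h_1=0$, equation \eqref{second} is Yang's condition \cite{Y} on the diagonal coefficients of $h_2$.

Consider water waves with depth $r=c^2$, velocity $w$ and surface tension $\sigma$. At the real wave number $\kappa$ the phase velocities are $w\pm\sqrt{(1+\sigma\kappa^2)\tanh(r\kappa)/\kappa}$. Up to a common sign, $\la_{1,2}=w\pm c$. The Riemann invariants are $w/2\pm c$, and $b_1$ is a constant multiple of $c^5-3\sigma c$. Equation \eqref{second} would require $c\,b_1$ to be constant. So for every $\sigma$ the long wave expansion has exactly four conservation laws, and its only symmetries, in the sense of the introduction, are the translations in $x$ and $t$. For $\sigma=0$ the count of conservation laws is due to Yang \cite{Y}.

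For the Fermi--Pasta--Ulam chain with an anharmonic analytic potential $V$, written as in \cite{Du08}, we have $\om_{1,2}=\pm2c\sinh(k/2)$ with $c^2=V''$. Here \eqref{second} says that $c'/c$ is constant, which is the case of the Toda lattice. The long wave expansion of every other such chain has exactly four conservation laws.

\begin{prp}\label{all}
Every partition into rigid blocks and one-element free blocks occurs.
\end{prp}

\begin{proof}
The KdV equation gives a free block. For $n\ge2$, take $\eta=1$ and
\[
H=\int\sum_i\Bigl((v^i)^3+\e^2\,e^{v^1+\dots+v^n}(v^i_x)^2\Bigr)dx .
\]
All pairs violate \eqref{second}, so there is one rigid block of size $n$.

For $n=1$, take $u_t=\p_x(u^2+u^4+\e^2u_{xx})$. If its block were free, we would have $\cI=0$, and $u=0$ would be a generic point. There would then be a conservation law with $\Gamma=k^5$. It would agree in lengths up to four with the corresponding conservation law of the KdV equation obtained by omitting $u^4$. Subtracting the two equations in length five, we would find that $\sum k_a^3$ divides $\sum k_a^5$. This contradicts the proof of Lemma~\ref{pure}, so the block is rigid.

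Finally take direct sums, on a ball where all $\la_i$ are distinct. A conservation law of a direct sum commutes with the momentum of each summand, so its symbols vanish on types that involve two summands. Hence the blocks of the sum are those of the summands.
\end{proof}

\end{document}
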